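\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\dto}{\downarrow}
\newcommand{\veps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\ }

\begin{document}
\title{\bf The Law of the Iterated Logarithm for Trimmed L\'evy Processes and Random Walks with Arbitrary Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a L\'evy process with its $r(t)$ largest positive and $\ell(t)$ largest negative jumps up to time $t$ removed, and a random walk with its $r(n)$ largest and $\ell(n)$ smallest increments removed. The trimming numbers are monotone, and may stay bounded or grow. No assumption is made on the canonical measure or on the tails of the increments. We show that the almost sure envelopes of the trimmed process are always the quantile curves at the levels given by the classical law of the iterated logarithm, at small and at large times. For random walks and subordinators with growing trimming we compute these envelopes: they are the extreme values of the trimmed mean functional over a relative entropy ball of iterated logarithmic radius. The main tool is a distribution-free maximal inequality, uniform in the time and in both trimming numbers. The results remove the tail conditions from a line of work begun by Kiefer, Haeusler, Mason and Griffin, and give an almost sure counterpart to a small time limit theorem of Maller and Schindler.
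\end{abstract}

\section{Introduction}\label{s1}
The law of the iterated logarithm (LIL) of Hartman and Wintner (1941) gives the exact size of the largest fluctuations of a random walk with finite variance. Strassen (1966) showed that it fails, in its usual form, whenever the variance is infinite. Two ways of dealing with heavy tails have a long history.

One is to norm nonlinearly. Darling (1952) found that, when the increments have a slowly varying tail, applying the tail function to the walk produces an exponential limit. Maller and Schindler (2018) developed this idea for a driftless subordinator $X$ at small times. Let ${}^{(r)}X_t$ be $X_t$ minus its $r$ largest jumps, with $r$ fixed, and suppose the tail $\pibar$ of the canonical measure is regularly varying at $0$ with index $-\alpha\in(-1,0]$. They proved that
\begin{equation}\label{MS}
\big(1/(t\,\pibar({}^{(r)}X_{t\lambda}))\big)_{0<\lambda\le1}
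\end{equation}
converges in distribution as $t\dto0$. For $\alpha>0$ the limit is a power of a trimmed stable subordinator. For $\alpha=0$, under an almost sure (a.s.) side condition, it is an extremal process.

The other way is to let the number of trimmed terms grow. Here convergence in distribution is understood in full generality: Cs\"org\H{o}, Haeusler and Mason (1988) and Griffin and Pruitt (1989) found the subsequential limit laws, and criteria for asymptotic normality, for an arbitrary increment distribution. Ipsen, Maller and Resnick (2018) studied subordinators as $r\to\infty$.

Does the a.s.\ theory allow the same generality? Kiefer (1972) showed that the $r_n$th largest observation behaves in three different ways, according as $r_n/\log\log n$ tends to $0$, to a positive constant, or to $\infty$. The same division appears for trimmed sums. In the domain of attraction of a stable law, Haeusler and Mason (1987) proved a classical LIL in the third regime, and Haeusler (1993) a nonstandard one in the second. Griffin (1988a,\,b) treated wider classes of distributions, under conditions of stochastic compactness type. Hahn, Kuelbs and Weiner (1989), and Kesseb\"ohmer and Schindler (2019), obtained an LIL and a strong law for general distributions, with trimming schemes adapted to the distribution. We know of no LIL for an arbitrary distribution with a prescribed trimming sequence. For untrimmed processes we refer to Fristedt and Pruitt (1971), Jain and Pruitt (1987) and Pruitt (1990) on lower functions, and to Bertoin, Doney and Maller (2008) and K\"uhn (2021) on upper functions at small times.

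Our aim is to give such a law. We first combine the two approaches, and show that a trimmed process normed by its own distribution function obeys the classical LIL, whatever the tails and in all three of Kiefer's regimes. We then express the a.s.\ envelopes through the increment distribution or the canonical measure. They are described by relative entropy balls, of the kind found by Deheuvels and Mason (1990) as cluster sets of the uniform tail empirical process.

\section{Notation and Statement of Results}\label{s2}
Write $\N_0=\{0,1,2,\ldots\}$, $x_+=x\vee0$, and
\[
L_1=L_1(t)=|\log t|,\qquad L_2=\log L_1,\qquad L_3=\log L_2 .
\]
The letters $C$ and $c_0$ denote positive absolute constants, whose values may change. We treat two settings together.

In the \emph{random walk case}, $\xi_1,\xi_2,\ldots$ are i.i.d.\ with an arbitrary distribution function $F$ and left-continuous quantile function $Q$. The order statistics of the first $n$ are $\xi_{1:n}\le\cdots\le\xi_{n:n}$, and
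\[
S_n(r,\ell):=\sum_{i=\ell+1}^{n-r}\xi_{i:n}.
\]
Limits are taken as $t=n\to\infty$.

In the \emph{L\'evy case}, $X$ is an arbitrary real L\'evy process with canonical measure $\Pi$. Let $\Delta_t^{(i),+}$ and $\Delta_t^{(i),-}$ be the magnitudes of the $i$th largest positive and negative jumps in $(0,t]$, taken as $0$ if there are fewer than $i$ such jumps. Put
\[
X_t(r,\ell):=X_t-\sum_{i=1}^r\Delta_t^{(i),+}+\sum_{i=1}^\ell\Delta_t^{(i),-}.
\]
Limits are taken either as $t\dto0$ or as $t\to\infty$.

We call $\N_0$-valued functions $r(t)$, $\ell(t)$ \emph{admissible} if each is monotone and if, eventually, $r(n)\vee\ell(n)\le n/4$ in the random walk case, or $\log(1+r(t)+\ell(t))=O(L_1)$ in the L\'evy case. The trimmed process $Y_t$ is $S_t(r(t),\ell(t))$ or $X_t(r(t),\ell(t))$. Its distribution function is $F_t$, and its upper quantiles are
\[
q_t(p):=\inf\{x:\PP(Y_t>x)\le p\},\qquad 0<p<1.
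\]
``Infinitely often'' (i.o.) means along a sequence of times tending to the limit in question.

\begin{thm}\label{th1}
For every random walk or L\'evy process, all admissible $r(t)$, $\ell(t)$, and every $c>28$, we have a.s.
\begin{equation}\label{main}
Y_t\le q_t\Big(\frac1{L_1L_2^{\,c}}\Big)\ \text{eventually},\qquad
Y_t\ge q_t\Big(\frac1{L_1L_2}\Big)\ \text{i.o.}
\end{equation}
Suppose that $F$ is continuous, or that $X$ has a Gaussian component or infinite $\Pi$. Then a.s.
\begin{equation}\label{second}
1\le\limsup\frac{-\log(1-F_t(Y_t))-L_2}{L_3}\le28,
\end{equation}
and the same holds with $F_t$ in place of $1-F_t$. In particular, with $\Phi$ the standard normal distribution function,
\begin{equation}\label{HW}
\limsup\frac{\pm\,\Phi^{-1}(F_t(Y_t))}{\sqrt{2L_2}}=1,\ {\rm a.s.}
\end{equation}
\end{thm}

Next we compute the envelopes, for a random walk, or for a driftless subordinator with $\ell\equiv0$. Let $\Lambda_t$ be the mean measure of the increments or jumps, so $\Lambda_t=nF$ or $\Lambda_t=t\Pi$. Consider measures $\mu=g\Lambda_t$ with $g\ge0$, required to have total mass $n$ in the random walk case. Their relative entropy is
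\[
\cH(\mu):=\int\varphi(g)\,\rmd\Lambda_t,\qquad \varphi(x):=x\log x-x+1\ge0 .
\]
Let $\cT(\mu)$ be the first moment of what remains of $\mu$ after mass $r(t)$ is removed from the top and mass $\ell(t)$ from the bottom. For a subordinator this is $\int_0^\infty(\mu(x,\infty)-r(t))_+\,\rmd x$. For $z>0$ define the deterministic functions
\begin{equation}\label{bdef}
b_t^+(z):=\sup\{\cT(\mu):\cH(\mu)\le z\},\qquad b_t^-(z):=\inf\{\cT(\mu):\cH(\mu)\le z\}.
\end{equation}

\begin{thm}\label{th2}
Take any random walk or driftless subordinator, admissible trimming, and $\veps\in(0,1)$.

\smallskip\noindent{\rm(a)} If $r(t)\to\infty$, however slowly, then a.s.
\[
Y_t\le b_t^+((1+\veps)L_2)\ \text{eventually},\qquad Y_t\ge b_t^+((1-\veps)L_2)\ \text{i.o.}
\]
{\rm(b)} For a random walk with $\ell(n)\to\infty$, and for a subordinator with no further condition, a.s.
\[
Y_t\ge b_t^-((1+\veps)L_2)\ \text{eventually},\qquad Y_t\le b_t^-((1-\veps)L_2)\ \text{i.o.}
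\]
\end{thm}

Two corollaries illustrate these theorems. The first gives a classical LIL. Write $r=r(n)$ and $\ell=\ell(n)$, let $U$ be uniform on $(0,1)$, and set
\begin{gather*}
\phi_n(u)=Q\big((u\vee\tfrac\ell n)\wedge(1-\tfrac rn)\big),\quad s_n^2={\rm Var}\,\phi_n(U),\quad \mu_n=n\int_{\ell/n}^{1-r/n}Q(u)\,\rmd u,\\
I_n^+=\{u:|n(1-u)-r|\le2\sqrt{rL_2}\},\qquad I_n^-=\{u:|nu-\ell|\le2\sqrt{\ell L_2}\}.
\end{gather*}

\begin{cor}\label{c1}
Suppose the trimming is admissible, $(r\wedge\ell)/L_2\to\infty$, $s_n>0$, and
\begin{equation}\label{osc}
\sqrt r\int_{I_n^+}\rmd Q+\sqrt\ell\int_{I_n^-}\rmd Q=o(s_n\sqrt n).
\end{equation}
Then $\limsup\pm(Y_n-\mu_n)/(s_n\sqrt{2nL_2})=1$ a.s.
\end{cor}

The second concerns the statistic in \eqref{MS} when $\alpha=0$. It applies, for example, to the gamma subordinator.

\begin{cor}\label{c2}
Let $X$ be a driftless subordinator whose tail $\pibar$ is slowly varying at $0$, with $\pibar(0+)=\infty$ and $\pibar(x\log\log\pibar(x))\sim\pibar(x)$ as $x\dto0$. Let $r(t)$ be admissible, with $r(t)/L_2\to\kappa\in[0,\infty)$ as $t\dto0$. Let $y_-<y_+$ be the endpoints of the interval $\{y>0:y-\kappa+\kappa\log(\kappa/y)\le1\}$. Then a.s.
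\[
\liminf_{t\dto0}\frac{t\pibar(Y_t)}{L_2}=y_-,\qquad\limsup_{t\dto0}\frac{t\pibar(Y_t)}{L_2}=y_+ .
\]
For fixed $r$ these values are $0$ and $1$.
\end{cor}

\noindent{\bf Remarks.}\ (i)\ Under the hypotheses of Maller and Schindler, $F_t(Y_t)$ differs from a fixed increasing function of $1/(t\pibar(Y_t))$ by a term tending to $0$ in probability. So norming by $F_t$ extends \eqref{MS} to processes for which $\pibar$ is not regularly varying.

(ii)\ The limsup in \eqref{second} depends on the process. By the classical integral tests it is $1$ for a stable subordinator and $2$ for Brownian motion. We have not tried to minimise the constant $28$, and we do not obtain an exact integral test.

(iii)\ For a subordinator, $\cT(\mu)=\sup_{a>0}\{\int(x\wedge a)\mu(\rmd x)-r(t)a\}$. The usual duality between entropy and cumulants then turns \eqref{bdef} into
\[
b_t^+(z)=\sup_{a>0}\inf_{\theta>0}\Big\{\frac1\theta\Big(z+t\int(e^{\theta(x\wedge a)}-1)\Pi(\rmd x)\Big)-r(t)a\Big\}.
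\]
For $r\equiv0$, the lower envelope of a subordinator goes back to Fristedt and Pruitt (1971) and Jain and Pruitt (1987).

(iv)\ Theorem \ref{th2} locates the threshold for the trimmed strong law. Suppose both parts apply and $d_t>0$. Then $Y_t/d_t\to1$ a.s.\ if $b_t^\pm(cL_2)/d_t\to1$ for some $c>1$. The strong law fails if, for some $c<1$, either $\liminf b_t^+(cL_2)/d_t>1$ or $\limsup b_t^-(cL_2)/d_t<1$.

(v)\ For a random walk, the ``eventually'' statements of Theorem \ref{th2} hold simultaneously for all $1\le r,\ell\le n/4$ if $1+\veps$ is replaced by $3+\veps$; see the end of Section \ref{s5}. In this form they apply to trimming chosen from the data.

\section{A Maximal Inequality, Uniform in Time and Trimming}\label{s3}
The main result of this section says that optimising over time and over both trimming numbers, within dyadic ranges, costs only a logarithmic factor.

\begin{thm}\label{th3}
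Let $N,R^+,R^-\in\N$ and $0<p\le1$. Let $\cI$ be a set of triples $\tau=(n,r,\ell)$ with
\[
N\le n\le2N,\quad R^+\le r+1\le2R^+,\quad R^-\le\ell+1\le2R^-,\quad r\vee\ell\le n/4 .
\]
Write $S_\tau=S_n(r,\ell)$. If the real numbers $b_\tau$ satisfy $\PP(S_\tau>b_\tau)\le p$ for each $\tau\in\cI$, then, whatever $F$ is,
\begin{equation}\label{max}
\PP(S_\tau>b_\tau\ \text{for some }\tau\in\cI)\le Cp\log^{27}(e/p).
\end{equation}
The same holds for $X_t(r,\ell)$, for any L\'evy process and any set of triples $(t,r,\ell)$ with $t_0\le t\le2t_0$, where $t_0>0$, and with $r+1$, $\ell+1$ in the above ranges.
\end{thm}

The proof uses three lemmas. We cut $\cI$ into pieces on each of which $S_\tau$ is a single process $Z_n$ plus a constant, up to a small error. We then compare the crossing probability of $Z$ with a probability at one fixed time. Finally we absorb the error by shifting the sample upwards.

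\subsection{Reduction to a single process}
Put $M=\lceil\log(e/p)\rceil$, so that $e^{-M}\le p$ and $p^{-1/M}\le e$. We may assume that $M$ exceeds a large absolute constant, since otherwise \eqref{max} is trivial. We may also assume $N\ge M^9$, since otherwise $\cI$ has at most $CM^{27}$ elements.

We use the quantile representation, as in Cs\"org\H{o}, Haeusler and Mason (1988). Write $\xi_i=Q(U_i)$ with $U_i$ i.i.d.\ uniform on $(0,1)$. After adding a constant to $Q$ and adjusting the $b_\tau$, we have $Q(1/2)=0$. There are measures $\nu^\pm$ on $(0,1/2]$ with
$\nu^+((x,1/2])=Q(1-x)$ and $\nu^-((x,1/2])=-Q(x)$ for almost every $x<1/2$. Define
\begin{gather}
G_n^+(u)=\#\{i\le n:1-U_i<u\},\qquad G_n^-(u)=\#\{i\le n:U_i<u\},\nonumber\\
T_\tau=\int(G_n^+-r)_+\,\rmd\nu^+-\int(G_n^--\ell)_+\,\rmd\nu^- .\label{T}
\end{gather}
Then $S_\tau=T_\tau$ a.s.\ on the event that both $G_n^\pm(1/2)\ge n/4$. By Hoeffding's inequality this holds for all $n\ge N$, apart from an event of probability at most $Ce^{-N/8}\le p$. So $\PP(T_\tau>b_\tau)\le2p$, and it suffices to prove \eqref{max} for $T_\tau$.

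We refer to the two \emph{sides} $+$ and $-$, and write $r^+=r$, $r^-=\ell$. The superscript is dropped in statements which apply to either side. A side is \emph{heavy} if $R>M^8$, and \emph{light} otherwise. Put $\delta=M^{-3}$.

A \emph{cell} is a nonempty subset of $\cI$ defined by conditions of the following form:
\begin{itemize}
\item $n_0\le n\le n_1$, where $N\le n_0\le n_1\le2N$ and $n_1-n_0\le N/M^9$;
\item $r=\rho$ on a light side;
\item $\rho\le r\le(1+\delta)\rho$, with $\rho\ge R-1$, on a heavy side.
\end{itemize}
We can cover $\cI$ by cells using $CM^9$ time ranges, $CM^8$ values of $\rho$ for a light side, and $CM^3$ values for a heavy side.

Fix a cell. On a light side put $u_1=4M^8/N$. On a heavy side put
\begin{gather*}
u_0=\rho/n_0,\qquad u_1=(1+3\delta)u_0,\qquad J=[(1-3\delta)u_0,u_1],\\
W=G_{n_0}(u_0)-\rho,\qquad\lambda=34\sqrt\rho/M,\qquad\eta=(\rho M)^{-1/2}.
\end{gather*}
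On a heavy side $\rho\ge M^8/2$, $(1+4\delta)u_0\le1/3$ and $\eta\le\delta/2$. Also $n_1\le(1+\delta)n_0$.

\begin{lemma}\label{l1}
There is an event $\Omega_0$ with $\PP(\Omega_0^c)\le Cp$ on which the following hold. On both sides, $G_n(u_1)\ge r$ for every $\tau$ in the cell. On a heavy side we also have $G_n((1-3\delta)u_0)\le r$ for every such $\tau$, $|W|\le4\sqrt{\rho M}$, and
\begin{equation}\label{flat}
|G_n(u)-nu-W|\le\lambda\quad\text{for }n_0\le n\le n_1,\ |u/u_0-1|\le4\delta .
\end{equation}
\end{lemma}

\pf{Lemma \ref{l1}}
On a light side $r\le2M^8$, while $G_{n_0}(u_1)$ is binomial with mean at least $4M^8$. So Chernoff's bound suffices there.

On a heavy side apply Lemma \ref{lA} of the Appendix three times, to the $U_i$ or the $1-U_i$. The first $n_0$ observations, the interval $[0,u_0]$ and $v=\rho$ give the bound on $W$. Next take the first $n_0$ observations and the interval $[(1-4\delta)u_0,(1+4\delta)u_0]$, and then the following $n_1-n_0$ observations and the interval $[0,(1+4\delta)u_0]$, both with $v=8\delta\rho$. Together these bound the left side of \eqref{flat} by $3\cdot4\sqrt{8\delta\rho M}\le\lambda$.

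Since $|W|+\lambda\le5\sqrt{\rho M}\le2\delta\rho$, we now get
\[
G_n((1-3\delta)u_0)\le(1+\delta)(1-3\delta)\rho+2\delta\rho\le\rho\le r,
\]
and likewise $G_n(u_1)\ge(1+\delta)\rho\ge r$. \halmos

\medskip
On $\Omega_0$, each integral in \eqref{T} splits as
\begin{equation}\label{split}
\int(G_n-r)_+\,\rmd\nu=\int_{(u_1,1/2]}(G_n-r)\,\rmd\nu+\int_{(0,u_1]}(G_n-r)_+\,\rmd\nu ,
\end{equation}
and on a heavy side the last integral is carried by $J$. Define
\begin{equation}\label{Z}
Z_n=\sum_{\pm}\pm\Big(\int_{(u_1,1/2]}G_n\,\rmd\nu+{\bf 1}_{\{\rm light\}}\int_{(0,u_1]}(G_n-\rho)_+\,\rmd\nu\Big),
\end{equation}
where the sum is over the two sides. This is a symmetric function of $U_1,\ldots,U_n$.

\subsection{Two comparison lemmas}
The first half of the next proof is L\'evy's maximal inequality. The second half reverses it by exchangeability, in the manner of proofs of ratio limit theorems.

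\begin{lemma}\label{l2}
Let $x_n\in(-\infty,\infty]$, $n_0\le n\le n_1$, be not all infinite. Let $D$ be an event determined by $U_1,\ldots,U_{n_0}$, and let $D'$ be an event determined by, and symmetric in, $U_1,\ldots,U_{n_1}$. Then there is an $n^*\in[n_0,n_1]$ with $x_{n^*}<\infty$ such that
\[
\PP(Z_n>x_n\text{ for some }n;\,D)\le32\,\PP(Z_{n^*}>x_{n^*};\,D')+4\,\PP(D\setminus D')+4p .
\]
\end{lemma}

\pf{Lemma \ref{l2}}
Let $A$ be the union, over the light sides, of the sets $(1-u_1^+,1)$ and $(0,u_1^-)$. By \eqref{Z} there is a bounded function $\zeta$ such that $Z_{n+k}-Z_n=\sum_{i=n+1}^{n+k}\zeta(U_i)$ whenever $U_{n+1},\ldots,U_{n+k}$ all avoid $A$. For $k\le n_1-n_0$, a group of $k$ observations avoids $A$ with probability at least $1-8/M\ge1/2$. Let $m(k)$ be a median of the sum of $\zeta$ over the group, conditional on avoiding $A$, and put $m(0)=0$. Then each of the events
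\begin{equation}\label{med}
\Big\{\text{avoid }A,\ \sum\zeta(U_i)\ge m(k)\Big\},\qquad\Big\{\text{avoid }A,\ \sum\zeta(U_i)\le m(k)\Big\}
\end{equation}
has probability at least $1/4$.

Let $n^*$ minimise $x_n+m(n_1-n)$, and call the minimum $x^*$. Put $E=\{Z_{n_1}>x^*\}\cap D'$. Stop at the first $n$ with $Z_n>x_n$, and use the first event in \eqref{med} for the remaining observations. This gives
\begin{align*}
\PP(Z_n>x_n\text{ for some }n;\,D)&\le4\,\PP(Z_{n_1}>x^*;\,D)\\
&\le4\,\PP(E)+4\,\PP(D\setminus D').
\end{align*}

If $n^*=n_1$ we are done. Otherwise put $k=n_1-n^*$, and choose $h=\lfloor n_1/k\rfloor\ge M^9$ disjoint groups of $k$ indices from $\{1,\ldots,n_1\}$, the first being $\{n^*+1,\ldots,n_1\}$. Let $B_i$ be the second event in \eqref{med} for the $i$th group. The $B_i$ are independent and $E$ is symmetric, so by Hoeffding's inequality
\[
\PP(E\cap B_1)=\EE\Big(\frac1h\sum_{i=1}^h{\bf 1}_{B_i};\,E\Big)\ge\frac18\big(\PP(E)-e^{-h/32}\big)\ge\frac18\big(\PP(E)-p\big).
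\]
On $E\cap B_1$ we have $Z_{n^*}\ge Z_{n_1}-m(k)>x_{n^*}$, and the lemma follows. \halmos

\begin{lemma}\label{l3}
There is an increasing bijection $\Psi$ of $(0,1)$, with $\Psi(u)\ge u$, having the following properties. Let $\widetilde G_n^\pm$ be the counts formed from $\widetilde U_i=\Psi(U_i)$. On a heavy side, for $u\le u_1$, the relevant one of
\begin{equation}\label{shift}
\widetilde G_n^+(u)\ge G_n^+((1+\eta)u),\qquad\widetilde G_n^-(u)\le G_n^-((1-\eta)u)
\end{equation}
holds. For $n\le n_1$ and every Borel set $B$,
\begin{equation}\label{hold}
\PP((\widetilde U_1,\ldots,\widetilde U_n)\in B)\le C\,\PP((U_1,\ldots,U_n)\in B)^{1-1/M}.
\end{equation}
\end{lemma}

\pf{Lemma \ref{l3}}
Put $\eta=0$ on a light side, and let $f_a(u)=(a-|u-a|)_+$. Define
\[
H(u)=u-\eta^+f_{u_1^+}(1-u)-\eta^-f_{u_1^-}(u),\qquad\Psi=H^{-1}.
\]
Then $\widetilde G_n^+(u)=G_n^+(1-H(1-u))$ and $\widetilde G_n^-(u)=G_n^-(H(u))$, which gives \eqref{shift}.

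The density $g=H'$ of $\widetilde U_i$ satisfies $|g-1|\le1/M$ and
\[
\int(g-1)^2\le4\sum_\pm u_1\eta^2\le\frac C{n_0M}.
\]
By Taylor's formula, $\int g^M\le1+CM^2\int(g-1)^2\le1+CM/n_0$. Hence the $L^M$ norm of $\prod_{i\le n}g(U_i)$ is bounded by an absolute constant, and H\"older's inequality gives \eqref{hold}. \halmos

\subsection{Completion of the proof of Theorem \ref{th3}}
{\bf Random walks.}\ Keep the cell fixed. For each heavy side fix an integer $j$ with $|j|\le M^2$, and put
\begin{align*}
D&=\bigcap_{\rm heavy}\{j\lambda\le W<(j+1)\lambda\},\\
D'&=\bigcap_{\rm heavy}\{|G_{n_1}(u_0)-n_1u_0-j\lambda|\le2\lambda\}.
\end{align*}
An empty intersection is the whole space. As the $j$ vary, the events $D$ cover $\Omega_0$. By \eqref{flat}, $D\cap\Omega_0\subseteq D'$. Moreover, for $n$ and $u$ as in \eqref{flat},
\begin{equation}\label{tol}
|G_n(u)-nu-j\lambda|\le\begin{cases}2\lambda&\text{on }D\cap\Omega_0,\\4\lambda&\text{on }D'\cap\Omega_0.\end{cases}
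\end{equation}
Define the constants
\[
c_\tau=\sum_\pm\pm\Big(-r\,\nu((u_1,1/2])+{\bf 1}_{\{\rm heavy\}}\int_J\big(nu+(j\pm2)\lambda-r\big)_+\,\nu(\rmd u)\Big).
\]
From \eqref{split}, \eqref{Z} and \eqref{tol},
\begin{equation}\label{up}
T_\tau\le Z_n+c_\tau\quad\text{on }D\cap\Omega_0 .
\end{equation}

Let $\widetilde T_\tau$ be \eqref{T} formed from the $\widetilde U_i$. Everywhere we have $\widetilde G_n^+\ge G_n^+$ and $\widetilde G_n^-\le G_n^-$. On a heavy side, for $u\in J$, the points $(1\pm\eta)u$ lie in the range of \eqref{flat}, and
$n\eta u\ge\frac12\sqrt{\rho/M}\ge6\lambda$. So on $D'\cap\Omega_0$, by \eqref{shift} and \eqref{tol}, the relevant one of
\[
\widetilde G_n^+(u)\ge nu+(j+2)\lambda,\qquad\widetilde G_n^-(u)\le nu+(j-2)\lambda
\]
holds for $u\in J$. Comparing the integrands in \eqref{split} pointwise, we obtain
\begin{equation}\label{down}
\widetilde T_\tau\ge Z_n+c_\tau\quad\text{on }D'\cap\Omega_0 .
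\end{equation}

Let $x_n$ be the minimum of $b_\tau-c_\tau$ over those $\tau$ in the cell with first coordinate $n$, with $\min\emptyset=\infty$. Take $n^*$ from Lemma \ref{l2}, and let $\tau^*$ attain the minimum defining $x_{n^*}$. Using \eqref{up}, Lemma \ref{l2}, \eqref{down} and \eqref{hold} in turn,
\begin{align*}
\PP(T_\tau>b_\tau\text{ for some $\tau$ in the cell};\,D\cap\Omega_0)
&\le32\,\PP(Z_{n^*}>x_{n^*};\,D')+Cp\\
&\le32\,\PP(\widetilde T_{\tau^*}>b_{\tau^*})+Cp\\
&\le C(2p)^{1-1/M}+Cp\le Cp .
\end{align*}
There are at most $CM^{25}$ choices of the cell and the integers $j$. Summing over them, and adding $\PP(\Omega_0^c)$ for each cell, gives \eqref{max}.

\medskip\noindent{\bf L\'evy processes.}\ Fix $r$, $\ell$ and a rational $y$. The set of times $\{t:b_{(t,r,\ell)}<y\}$ has a countable subset from which each of its points can be approached from the right, allowing constant sequences. Since $X_t(r,\ell)$ is right-continuous in $t$, the event in \eqref{max} is unchanged if $\cI$ is replaced by a suitable countable subset. So it is measurable, and we may assume that $\cI$ is finite.

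Take $\xi_i=X_{it_0/N}-X_{(i-1)t_0/N}$ and $n=\lfloor Nt/t_0\rfloor$, and let $N\to\infty$. The paths are c\`adl\`ag and a.s.\ continuous at $t$. So $\xi_{n-i+1:n}\to\Delta_t^{(i),+}$ and $\xi_{i:n}\to-\Delta_t^{(i),-}$ for each $i$, and $S_n(r,\ell)\to X_t(r,\ell)$ a.s. For $\veps>0$ and large $N$ it follows that $\PP(S_n(r,\ell)>b_\tau+\veps)\le(2p)\wedge1$ for all $\tau\in\cI$. Apply the random walk case and Fatou's lemma, and then let $\veps\dto0$. \halmos

\section{The LIL for $F_t(Y_t)$, as $t\dto0$ or $t\to\infty$}\label{s4}
In this section we prove the two halves of \eqref{main} and deduce the rest of Theorem \ref{th1}.

\pf{Theorem \ref{th1}}
Divide time into dyadic blocks, the $k$th being $[2^k,2^{k+1})$ at large times and $(2^{-k-1},2^{-k}]$ at small times. Let $m_k$ be the number of values taken on the $k$th block by the pair
\[
\big(\lfloor\log_2(r(t)+1)\rfloor,\ \lfloor\log_2(\ell(t)+1)\rfloor\big).
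\]
By admissibility each coordinate is monotone and is $O(k)$ on this block. Hence the partial sums of the $m_k$ are $O(k)$.

On the $k$th block, $\PP(Y_t>q_t(1/(L_1L_2^c)))=O(1/(k\log^ck))$ uniformly in $t$. By Theorem \ref{th3}, the probability that this inequality holds somewhere in the block is $O(m_kw_k)$, where $w_k=1/(k\log^{c-27}k)$. The $w_k$ are decreasing and summable, so summation by parts gives $\sum m_kw_k<\infty$. The Borel--Cantelli lemma yields the first half of \eqref{main}.

For the second half we use the correlation bound of Dembo, Kagan and Shepp (2001), in its form for symmetric functions. Let $f$ be a bounded symmetric function of i.i.d.\ elements $\omega_1,\ldots,\omega_h$. The variables $\EE(f\mid\omega_i)-\EE f$ are the projections of $f$ on mutually orthogonal subspaces, and have equal norms. So Bessel's inequality gives
\begin{equation}\label{dks}
{\rm Var}\,\EE(f\mid\omega_1)\le h^{-1}\,{\rm Var}f .
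\end{equation}

Let $t_k=2^k$ or $2^{-k}$, and let $A_k$ be the event that $Y_t\ge q_t(1/(L_1L_2))$ at $t=t_k$. Then $\PP(A_k)\ge c_0/(k\log k)$, so $\sum\PP(A_k)=\infty$. Suppose $t_k=2^it_j$ with $i\ge1$. Then $A_k$ is symmetric in the $2^i$ successive path segments of length $t_j$, and $A_j$ depends only on the first of them. By \eqref{dks},
\[
|{\rm Cov}({\bf 1}_{A_j},{\bf 1}_{A_k})|\le2^{-|j-k|/2}\sqrt{\PP(A_j)\PP(A_k)} .
\]
So each partial sum of $\sum{\bf 1}_{A_k}$ has variance at most $6$ times its mean. By Chebyshev's inequality the partial sums tend to infinity in probability, and hence a.s. This proves \eqref{main}.

Under the additional hypothesis $F_t$ is continuous, by Lemma \ref{l4}. Then $1-F_t(Y_t)<p$ implies $Y_t>q_t(p)$, and $Y_t\ge q_t(p)$ implies $1-F_t(Y_t)\le p$. This gives \eqref{second}. For the lower tail, change the sign of the process and interchange $r$ and $\ell$. Finally, \eqref{HW} follows because $\Phi^{-1}(1-p)\sim\sqrt{2\log(1/p)}$ as $p\dto0$. \halmos

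\section{The Envelopes $b_t^\pm$}\label{s5}
Next we compare $b_t^\pm$ with the quantiles. In the following proposition $t$, $r$ and $\ell$ are fixed, and are dropped from the notation.

\begin{Prop}\label{p1}
Let $z>0$. For a random walk with $1\le r\le n/4$ and $0\le\ell\le n/4$, and for a driftless subordinator with $r\ge1$,
\begin{align}
\PP(Y\ge b^+(z))&\ge c_0\exp\big(-z-C\sqrt z-Cz/\sqrt r\,\big),\label{lo}\\
\PP(Y>b^+(z))&\le(1+2z)e^{-z}.\label{hi}
\end{align}
For a driftless subordinator and any $r\ge0$,
\begin{equation}\label{sub}
\PP(Y\le b^-(z))\ge c_0e^{-z-C\sqrt z},\qquad\PP(Y<b^-(z))\le(1+2z)e^{-z}.
\end{equation}
\end{Prop}

We prove this for random walks in the next two subsections, and then pass to subordinators. For a random walk we may optimise over probability densities $g$ on $(0,1)$. We take $\mu$ to be the image of $ng(u)\rmd u$ under $Q$, and use the entropy $\cH(g)=n\int\varphi(g)=n\int g\log g$. This is legitimate because every $\mu$ arises from some $g$ with equal entropy, and taking an image cannot increase the entropy. Write $\cT(g)$ for $\cT(\mu)$. Note that $b^+(z)>-\infty$, as is seen by taking $g$ uniform on $(\veps,1)$ with $\veps$ small.

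\subsection{Proof of the lower bound \eqref{lo}}
We need the following inequality of Feige (2006, Theorem 1). If $V_1,\ldots,V_k$ are independent and nonnegative, with means at most $1$, then $\PP(\sum V_i<k+1)\ge1/13$.

Let $\cH(g)\le z$ and $\cT(g)>-\infty$. Replacing $g$ by its nondecreasing rearrangement preserves $\cH$ and does not decrease $\cT$. So assume that $g$ is nondecreasing. Choose $w<v$ with $\int_0^wg=\ell/n$ and $\int_v^1g=r/n$. Replacing $g$ on $(v,1)$ by its average $\bar g=r/(n(1-v))$ preserves $\cT$ and does not increase $\cH$. After this, $g\le\bar g$ and
\[
z\ge n(1-v)\varphi(\bar g)\ge r(\log\bar g-1).
\]
Let $\PP_g$ be the law under which the $U_i$ are i.i.d.\ with density $g$. We have $x\log^2x\le C(1+(\log x)_+)\varphi(x)$ for all $x\ge0$. So under $\PP_g$ the log-likelihood ratio $\Xi=\sum_{i\le n}\log g(U_i)$ has mean at most $z$ and variance at most $Cz(1+z/r)$.

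We claim that
\begin{equation}\label{median}
\PP_g(Y\ge\cT(g))\ge c_0 .
\end{equation}
Let $i$ and $j$ be the numbers of observations above $v$ and below $w$. These are binomial with means $r$ and $\ell$. So the events $\{i\ge r+1\}$ and $\{j\le\ell\}$ have probabilities bounded below by an absolute constant. Both are increasing in the $U$'s, so by Harris' inequality the same is true of their intersection.

Condition on which observations fall in each of the three intervals, with $i\ge r+1$ and $j\le\ell$. Put $d=n-r-\ell$ and $a=Q(v)$. The values $\zeta_1,\zeta_2,\ldots$ of $Q$ at the observations in $(w,v)$ are then i.i.d., at most $a$, and have mean $\cT(g)/d$. Of the $d$ terms of $Y$, exactly $(i-r)\wedge d\ge1$ come from above $v$, and these are at least $a$. The remaining $k\le d-1$ terms are the $k$ largest of the $\zeta$'s. Hence
\[
Y\ge da-\sum_{m=1}^k(a-\zeta_m).
\]
By Feige's inequality, the sum is at most $d\,\EE_g(a-\zeta_1)=da-\cT(g)$ with probability at least $1/13$. This proves \eqref{median}.

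Take $y=z+C\sqrt{z(1+z/r)}$, with $C$ so large that $\PP_g(\Xi>y)\le c_0/2$ by Chebyshev's inequality. Then
\[
\PP(Y\ge\cT(g))\ge e^{-y}\,\PP_g(Y\ge\cT(g),\,\Xi\le y)\ge\tfrac12c_0e^{-y}.
\]
Letting $\cT(g)$ increase to $b^+(z)$ shows that $b^+(z)$ is finite and that \eqref{lo} holds. \halmos

\subsection{Proof of the upper bound \eqref{hi}}
We apply the conditioning argument of Csisz\'ar (1984), after fixing the largest retained observation $V=U_{n-r:n}$. Put $m=n-r-1$ and $A=\{Y>b^+(z)\}$. Given $V=v$, the $m$ smaller observations, in random order, are i.i.d.\ uniform on $(0,v)$.

Suppose $\pi(v):=\PP(A\mid V=v)>0$, and let $\gamma$ be the common density of these $m$ observations given $A$ and $V=v$. Their joint conditional law has relative entropy $-\log\pi(v)$. Relative entropy with respect to a product measure is superadditive, so
\[
m\int_0^v\gamma(u)\log(v\gamma(u))\,\rmd u\le-\log\pi(v).
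\]
Let $g$ equal $m\gamma/n$ on $(0,v)$ and $(r+1)/(n(1-v))$ on $(v,1)$. Then
\begin{gather*}
\cH(g)\le-\log\pi(v)+K(v),\\
K(v):=m\log\frac m{nv}+(r+1)\log\frac{r+1}{n(1-v)} .
\end{gather*}

The conditional mean measure of the $m-\ell$ retained observations below $v$ has mass $m-\ell$ and is dominated by $m\gamma(u)\rmd u$. So its $Q$-integral is at most that of the upper part of $m\gamma(u)\rmd u$ having the same mass. The functional $\cT(g)$ retains this upper part, together with one unit of mass above $v$. Therefore
\[
\cT(g)\ge\EE(Y\mid A,V=v)>b^+(z).
\]
This forces $\cH(g)>z$, so $\pi(v)\le e^{K(v)-z}$.

The function $K$ is convex, with minimum $0$ at $m/n$. Chernoff's bound for the binomial distribution gives $\PP(V>v)\le e^{-K(v)}$ for $v>m/n$, and $\PP(V<v)\le e^{-K(v)}$ for $v<m/n$. Hence $\PP(K(V)>y)\le2e^{-y}$, and
\[
\PP(A)\le\EE\big(1\wedge e^{K(V)-z}\big)=e^{-z}\Big(1+\int_0^ze^y\,\PP(K(V)>y)\,\rmd y\Big)\le(1+2z)e^{-z}.
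\]
This is \eqref{hi}. \halmos

\subsection{Passage to subordinators}
Choose $\veps_n\dto0$ so slowly that $\beta_n:=t\pibar(\veps_n)=o(\sqrt n)$. Take $n$ i.i.d.\ observations with distribution
\[
(1-\beta_n/n)\delta_0+(t/n)\Pi|_{(\veps_n,\infty)},
\]
and trim the $r$ largest and the $\lfloor n/4\rfloor$ smallest. Call the resulting sum $Y^{(n)}$ and its envelopes $b_{(n)}^\pm$. The number of nonzero observations is within $\beta_n^2/n$ of a Poisson variable in total variation. With probability tending to $1$, only zeros are trimmed from the bottom. So $Y^{(n)}\to Y$ in distribution.

Consider a measure in the entropy ball of radius $z$ for $Y^{(n)}$. Its density at $0$ tends to $1$, uniformly over the ball, so for large $n$ the bottom trimming again removes only mass at $0$. Extend its density on $(\veps_n,\infty)$ by the value $1$ on $(0,\veps_n]$. This gives a measure in the ball for $Y$, and increases $\cT$ by at most $t\int_{(0,\veps_n]}x\Pi(\rmd x)=o(1)$. Hence
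\[
b_{(n)}^+(z)\le b^+(z),\qquad b_{(n)}^-(z)\ge b^-(z)-o(1).
\]

Conversely, take $\mu$ in the ball of radius $z$ for $Y$. Restrict it to $(\veps_n,\infty)$, where its mass is at most $z+2\beta_n$, because $x\le\varphi(x)+2$. Add an atom at $0$ to bring the total mass to $n$. The atom contributes $O((1+z+\beta_n)^2/n)=o(1)$ to the entropy, and $\cT$ of the new measure tends to $\cT(\mu)$ by monotone convergence. So for every $z'>z$,
\[
\liminf b_{(n)}^+(z')\ge b^+(z),\qquad\limsup b_{(n)}^-(z')\le b^-(z).
\]

The portmanteau theorem now transfers \eqref{lo} and \eqref{hi} from $Y^{(n)}$ to $Y$, on letting $z'\dto z$. Applying the same bounds to $-Y^{(n)}$, whose top trimming number is $\lfloor n/4\rfloor\to\infty$, gives \eqref{sub}. This completes the proof of Proposition \ref{p1}. \halmos

\pf{Theorem \ref{th2}}
By \eqref{hi}, eventually $b_t^+((1+\veps)L_2)\ge q_t(1/(L_1L_2^{29}))$. Since $r(t)\to\infty$, the right side of \eqref{lo} at $z=(1-\veps)L_2$ is $L_1^{-1+\veps+o(1)}$. So eventually $b_t^+((1-\veps)L_2)\le q_t(1/(L_1L_2))$, and (a) follows from \eqref{main}. Part (b) follows by changing signs, using \eqref{sub} for subordinators.

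For Remark (v), note that $O(k^2)$ applications of Theorem \ref{th3} cover all $(n,r,\ell)$ with $2^k\le n<2^{k+1}$. By \eqref{hi} at $z=(3+\veps)L_2$, each contributes $k^{-3-\veps+o(1)}$, and the total is summable in $k$. \halmos

\section{Evaluation of the Limits in Two Cases}\label{s6}
\noindent{\bf Proof of Corollary \ref{c1}:}\
Let $z=cL_2$ with $0<c\le3/2$. By Theorem \ref{th2} it suffices to show that
\begin{equation}\label{gauss}
b_n^\pm(z)=\mu_n\pm(1+o(1))s_n\sqrt{2nz}.
\end{equation}
Let $\cH(g)\le z$, and let $H$ be the distribution function of $g$. Put $\bar\phi=\phi_n-\int\phi_n$ and $\chi(y)=(y\vee\ell)\wedge(n-r)$. Integration by parts gives
\begin{align*}
\cT(g)-\mu_n&=\int\big(\chi(nu)-\chi(nH(u))\big)\,\rmd Q(u),\\
n\int\bar\phi g&=\int_{[\ell/n,1-r/n)}\big(nu-nH(u)\big)\,\rmd Q(u).
\end{align*}

By Jensen's inequality $nu\,\varphi(H(u)/u)\le z$. So, for large $n$, $|nH(u)-nu|<2\sqrt{\ell L_2}$ on $I_n^-$, and similarly $|nH(u)-nu|<2\sqrt{rL_2}$ on $I_n^+$. Since $H$ is monotone, the two integrands therefore agree outside $I_n^+\cup I_n^-$. By \eqref{osc}, uniformly in $g$,
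\[
\cT(g)-\mu_n=n\int\bar\phi g+o(s_n\sqrt{nz}).
\]

Put $\theta=\sqrt{2z/n}/s_n$. The function $\phi_n$ takes its maximum and minimum on sets of measure at least $r/n$ and $\ell/n$. So $\theta|\bar\phi|\le\sqrt{2z/(r\wedge\ell)}\to0$. The inequality $xy\le\varphi(x)+e^y-1$ then gives
\[
\pm n\theta\int\bar\phi g\le z+n\int(e^{\pm\theta\bar\phi}-1)=(2+o(1))z .
\]
The densities $g=1\pm(1-\veps)\theta\bar\phi$ lie in the ball for large $n$, and attain this bound to within a factor $1-\veps+o(1)$. This proves \eqref{gauss}. \halmos

\pf{Corollary \ref{c2}}
Fix $y>0$. By slow variation we can choose $a=a_t\dto0$ with $t\pibar(a)\sim yL_2$. Put $a'=2L_2a$. Since $\log\log\pibar(a)\sim L_2$, our assumptions give $t\pibar(a')\sim yL_2$ as well.

Let $N$ be the number of jumps up to time $t$ exceeding $a$, and let $V$ be the sum of the other jumps. These variables are independent, and
\[
\{N>r(t)\}\subseteq\{Y_t>a\},\qquad\{N\le r(t)\}\subseteq\{Y_t\le V\}.
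\]
By Karamata's theorem,
\[
\log\EE e^{V/a}\le\frac{2t}a\int_{(0,a]}x\,\Pi(\rmd x)=o(L_2),
\]
so $\PP(V>a')\le L_1^{-2+o(1)}$. Write $I(y)=y-\kappa+\kappa\log(\kappa/y)$.

If $y>\kappa$, Stirling's formula gives $\PP(N\le r(t))=L_1^{-I(y)+o(1)}$. Hence
\[
\PP(Y_t\le a)\le L_1^{-I(y)+o(1)},\qquad\PP(Y_t\le a')\ge L_1^{-I(y)+o(1)}.
\]
Apply \eqref{main} to $-X$. It shows that $Y_t\ge a$ eventually if $y>y_+$, and that $Y_t\le a'$ i.o.\ if $\kappa<y<y_+$. This identifies the limsup.

If $y<\kappa$, then $\PP(N>r(t))=L_1^{-I(y)+o(1)}$. Hence
\[
\PP(Y_t>a)\ge L_1^{-I(y)+o(1)},\qquad\PP(Y_t>a')\le L_1^{-(I(y)\wedge2)+o(1)},
\]
and \eqref{main} identifies the liminf in the same way when $\kappa>0$. When $\kappa=0$ we have $\PP(Y_t>a)\to1$ for every $y>0$, so the liminf is $0$. \halmos

\section{Appendix}\label{s7}
We record two standard facts in the form in which they were used.

\begin{lemma}\label{lA}
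Let $[a,a+h]\subseteq[0,1]$ with $0<h\le1/2$, and let $v\ge(mh)\vee M$. With probability at least $1-8e^{-M}$,
\[
\big|\#\{i\le k:a\le U_i<a+s\}-ks\big|\le4\sqrt{vM}\quad\text{for all }k\le m,\ 0\le s\le h .
\]
\end{lemma}

\pf{Lemma \ref{lA}}
Call the centred count $D_k(s)$. Its right-continuous version, divided by $1-s$, is a martingale in $s$. For $0<\theta\le1/2$, Doob's $L^2$ inequality and the binomial moment generating function give
\[
\EE\exp\big(\theta\sup_s|D_m(s)|\big)\le4\sum_\pm\EE\exp\big(\pm\theta D_m(h)/(1-h)\big)\le8e^{4\theta^2v}.
\]
Also $\sup_s|D_k(s)|$ is a submartingale in $k$. Apply Doob's maximal inequality to its exponential, with $\theta=\frac12\sqrt{M/v}$. \halmos

\begin{lemma}\label{l4}
If $F$ is continuous and $r+\ell<n$, then $S_n(r,\ell)$ has no atoms. If $X$ has a Gaussian component or infinite $\Pi$, then $X_t(r,\ell)$ has no atoms.
\end{lemma}

\pf{Lemma \ref{l4}}
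The variable $S_n(r,\ell)$ always equals one of finitely many nonempty subsums of the $\xi_i$, each of which has no atoms.

In the L\'evy case, represent the ordered positive and negative jumps by applying the inverse tail functions of $t\Pi$ to the arrival times $(\Gamma_i)$ and $(\Gamma_i')$ of two independent unit rate Poisson processes. Then $X_t$ is a function of these two sequences and of the Gaussian part. The variable $X_t(r,\ell)$ is the same function of $(\Gamma_{r+i})$, $(\Gamma'_{\ell+i})$ and the Gaussian part. The law of the shifted sequences has density $\Gamma_1^r(\Gamma_1')^\ell/(r!\,\ell!)$ with respect to that of the original ones. So the law of $X_t(r,\ell)$ is absolutely continuous with respect to that of $X_t$, which has no atoms by Sato (1999, Theorem 27.4). \halmos

\end{document}
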